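\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spk}{\Sigma_{\mathrm{pk}}}
\newcommand{\Sc}{\Sigma_{\mathrm{cont}}}
\newcommand{\SD}{\Sigma_{\mathcal{D}}}
\newcommand{\rpk}{\rho_{\mathrm{pk}}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}
\title{Experiment Design for Set-membership Identification:\\ The Sharp Length of Generic Universal Inputs}
\author{Claude}
\date{Autonomous unpublished manuscript}
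\maketitle

\begin{abstract}
An input is universal for a set of linear systems if the data it generates identify every member of the set, whatever the initial state. We study how long such an input has to be. For $n$ states, $m$ inputs, and prior knowledge described by $d$ parameters, we show that if a universal input exists at all, then almost every input of length
\[
T^*=\min\{\,n+2d+1,\;\;2n+m+d,\;\;nm+n+m\,\}
\]
is universal. The threshold is exact for all $n$, $m$, and $d$: for some prior knowledge, almost no shorter input is universal. When $d\le\max\{m,n/2\}$, one can rule out every shorter input, whereas for certain larger $d$ exceptional inputs beat the threshold on controllable systems. We also give necessary and sufficient conditions for universal inputs to exist, for arbitrary prior knowledge without noise and for bounded prior knowledge with $\ell_\infty$--bounded noise. These conditions do not require controllability. For compact prior knowledge, noise affects the required amplitude but not the threshold.
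\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{ffline} experiment design fixes an input before anything has been measured. The input must therefore work for every system allowed by the prior knowledge and for every initial state. Such inputs are called \emph{universal}. If only controllability is known, they are exactly the inputs that are persistently exciting of order $n+1$ \cite{willems,converse,prior}. These have length at least $nm+n+m$, where $n$ and $m$ are the state and input dimensions.

Often much more is known, for instance that a large model depends on a few physical constants. Shakouri, van Waarde, and Camlibel \cite{source} recently developed a theory of universal inputs for general prior knowledge, with and without noise. They gave sufficient conditions for universality and examples in which short inputs satisfy them. Their work leads to two questions. Which prior knowledge admits a universal input? And how short can the input be guaranteed to be? This paper addresses both.

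\subsection{Related work}

The central results of \cite{source} are the sufficient conditions in its Theorems~9, 14, 21, and~29. They have to be checked over the entire prior knowledge set, and they can fail for all inputs even though universal inputs exist (Section~\ref{sec:ex}). Existence is characterized there for open sets without noise, following \cite{prior}. With noise, the general existence results assume bounded, uniformly controllable sets \cite[Thms.~22 and~30]{source}. The only length guaranteed in general is that of a persistently exciting input. This is $mk+k+m$ when the minimal polynomial of the state matrix has degree at most $k$, see also \cite{yu}. A robust form of the fundamental lemma is given in \cite{coulson}. Shortest experiments are known for online design \cite{online,shortest}, and for robust stabilization of all controllable systems from a zero initial state \cite{peregudin}.

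Our upper bound is a dimension count of the kind used in embedding theory \cite{sauer} and in Sontag's theorem that $2d+1$ generic experiments identify $d$ parameters \cite{sontag}. Related genericity results concern switching controllers \cite{battistelli}, random features \cite{wieck}, and one-shot identification of analytic systems \cite{boulle}. Our setting has a single trajectory whose initial state is chosen adversarially. This accounts for the additive $n$ in the first term of $T^*$, and the linear structure accounts for the other two terms. The filtering identity we use is essentially \cite[Lem.~33]{source}. The idea of turning a left kernel vector of the input Hankel matrix into a system that defeats the input comes from \cite[Lem.~5]{converse}. Our lower bounds require doing this with two systems that both stay in a fixed $d$-dimensional set.

\subsection{Contributions}

\begin{enumerate}
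\item We characterize the prior knowledge that admits a universal input, for every accuracy. The set is arbitrary in the noise-free case (Theorem~\ref{th:feas}) and bounded in the noisy case (Theorem~\ref{th:noise}).
\item We prove that almost every input of length $T^*$ is universal whenever some input is (Theorem~\ref{th:upper}). For bounded sets whose closure has $d$ parameters, this remains true with noise after scaling the input (Theorem~\ref{th:noise}).
\item We prove that $T^*$ is the exact threshold for all $n,m,d$ (Theorem~\ref{th:lower}(a) and Proposition~\ref{prop:noise}).
\item We determine the worst-case length of the \emph{shortest} universal input exactly in several ranges, and up to $n-1$ in general (Corollary~\ref{cor:L}). For controllable prior knowledge, we show that it can be smaller than $T^*$ (Theorem~\ref{th:exc}).
\end{enumerate}

\subsection{Paper organization}

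Sections~\ref{sec:pre} and~\ref{sec:prob} set up the problem. Sections~\ref{sec:free} and~\ref{sec:noisy} treat noise-free and noisy data. Section~\ref{sec:ex} gives examples, and Section~\ref{sec:con} lists what remains open. The proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}

We write $[i,j]$ for an interval of integers and $\|\cdot\|$ for the Euclidean or spectral norm. The characteristic and minimal polynomials of $A$ are $\chi_A$ and $\mu_A$. ``Almost every'' refers to Lebesgue measure.

For a polynomial matrix $P(z)=\sum_{i=0}^kP_iz^i$ and a signal $v$, we put $(P(\sigma)v)(t)=\sum_iP_iv(t+i)$. The space of real $1\times m$ polynomial rows of degree at most $k$ is $\PP_k$. A \emph{zero} of a row is a complex number at which all its entries vanish. We identify $P$ with $[P_0\ \cdots\ P_k]$. For an input $u$ on $[0,T-1]$, let $\Hk_{k+1}(u)$ be its Hankel matrix with $k+1$ block rows and $T-k$ columns. Thus the columns of $P\Hk_{k+1}(u)$ are $(P(\sigma)u)(t)$ for $t\in[0,T-k-1]$.

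\subsection{Chebyshev radius and number of parameters}

For a nonempty set $\mathcal X$ of matrices, let $\rad\mathcal X=\inf_C\sup_{X\in\mathcal X}\|C-X\|\in[0,\infty]$. The center $C$ is any matrix of the right size, so that $\rad$ is monotone under inclusion. (In \cite{source} the center is taken in $\mathcal X$. This changes the radius by a factor of at most two and does not affect exact identification.)

\begin{definition}
A subset of a Euclidean space has \emph{at most $d$ parameters} if it is covered by countably many Lipschitz images of subsets of $\R^d$.
\end{definition}

Examples are smooth images of $\R^d$, semialgebraic sets of dimension at most $d$, and, for $d=0$, countable sets. The property is preserved by countable unions and locally Lipschitz maps, and the counts add under Cartesian products. A subset of $\R^q$ with at most $q-1$ parameters has measure zero.

\subsection{System class}

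Let $n,m\ge1$ and $\varepsilon\ge0$. We consider
\begin{equation}\label{eq:sys}
x(t+1)=Ax(t)+Bu(t)+w(t),\qquad \|w(t)\|\le\varepsilon,
\end{equation}
with $x(t)\in\R^n$ and $u(t)\in\R^m$. A system $\theta=(A,B)$ is identified with the matrix $[A\ B]$. The set of all systems is $\Sigma$, the controllable ones form $\Sc$, and for $k\in[1,n]$,
\[
\Sigma^{(k)}=\{(A,B)\in\Sigma\mid\deg\mu_A\le k\}.
\]
This set is closed, and $\Sigma^{(n)}=\Sigma$. For data $\mathcal D=(u_{[0,T-1]},x_{[0,T]})$, the set $\SD$ consists of the systems for which \eqref{eq:sys} holds on $[0,T-1]$ with some admissible noise.

\section{Problem Formulation}\label{sec:prob}

The prior knowledge is a nonempty set $\Spk\subseteq\Sigma$ that contains the true system. We use the following notions from \cite{source}.

\begin{definition}
Let $\rho\ge0$. An input $u$ of length $T$ is \emph{$\Spk$--universal for $\rho$--accuracy identification} if $\rad(\SD\cap\Spk)\le\rho$ for all data $\mathcal D$ that a member of $\Spk$ can generate with this input, from any initial state and with any admissible noise. If such an input exists, $\Spk$ \emph{enables universal experiment design for $\rho$--accuracy identification}. For $\rho=0$ we omit the accuracy.
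\end{definition}

Our goal is to decide when $\Spk$ enables universal experiment design, and to bound the required length by the number of parameters of $\Spk$. For the first task we define
\[
\Gamma(A,B)=[B\ \ AB\ \ \cdots\ \ A^nB]
\]
and, for $\delta\ge0$,
\[
\rpk(\delta)=\sup_{\theta\in\Spk}\rad\{\theta'\in\Spk\mid\|\Gamma(\theta')-\Gamma(\theta)\|\le\delta\}.
\]
The map $\Gamma$ is injective on $\Sc$. For the second task we define
\[
T_k(d)=k+1+\min\{2d,\ d+n+m-1,\ mk+m-1\},\qquad T^*=T_n(d).
\]

\section{Universal Experiment Design With Noise-Free Data}\label{sec:free}

Throughout this section, $\varepsilon=0$ and $\rho\ge0$.

\subsection{Existence and length of universal inputs}

Systems with the same value of $\Gamma$ respond identically from the zero state. This is the only obstruction to identification.

\begin{theorem}\label{th:feas}
An arbitrary set $\Spk$ enables universal experiment design for $\rho$--accuracy identification if and only if $\rpk(0)\le\rho$. For $\rho=0$, this means that $\Gamma$ is injective on $\Spk$.
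\end{theorem}

Sufficiency can also be derived from the fundamental lemma for uncontrollable systems \cite[Thm.~1]{yu}, using a persistently exciting input. Our main result shows that much shorter inputs suffice when there are few parameters.

\begin{theorem}\label{th:upper}
Suppose that $\Spk\subseteq\Sigma^{(k)}$ has at most $d$ parameters and enables universal experiment design for $\rho$--accuracy identification. Then almost every input of length $T\ge T_k(d)$ is $\Spk$--universal for $\rho$--accuracy identification.
\end{theorem}

One can always take $k=n$, which gives $T^*$. An input drawn from any probability density then works with probability one. The third term in $T_k(d)$ gives the persistency of excitation length $mk+k+m$. For $k=n$, the second term is smaller than the third as soon as $d<n(m-1)$. The first term does not involve $m$.

\subsection{Lower bounds}

None of the three terms in $T^*$ can be lowered, even for controllable systems. Note that subsets of $\Sc$ always enable universal experiment design, by Theorem~\ref{th:feas}.

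\begin{theorem}\label{th:lower}
Let $n,m\ge1$, $d\ge0$, and $\rho\ge0$.
\begin{enumerate}
\item[(a)] There is a countable union $\Spk\subseteq\Sc$ of compact polytopes of dimension at most $d$ such that the inputs of length $T^*-1$ that are $\Spk$--universal for $\rho$--accuracy identification form a set of measure zero.
\item[(b)] Let $r=\min\{2d,\,d+m,\,mn+m-1\}$ or $r=\min\{2d,\,n\}$. There is a semialgebraic set $\Spk\subseteq\Sc$ of dimension at most $d$ for which no input of length $n+r$ is $\Spk$--universal for $\rho$--accuracy identification.
\end{enumerate}
\end{theorem}

Every extension of a universal input is universal, so both statements also hold for shorter lengths.

Let $L(n,m,d)$ be the least $T$ such that every set with at most $d$ parameters that enables universal experiment design for identification has a universal input of length $T$. Comparing Theorems~\ref{th:upper} and~\ref{th:lower}(b) gives the following.

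\begin{corollary}\label{cor:L}
We have $T^*-(n-1)\le L(n,m,d)\le T^*$. Moreover, $L(n,m,d)=T^*$ if $d\le\max\{m,n/2\}$, or $d\ge mn-1$, or $\min\{n,m\}=1$.
\end{corollary}

One might expect that ``measure zero'' in Theorem~\ref{th:lower}(a) can always be strengthened to ``empty''. This is false.

\begin{theorem}\label{th:exc}
Let $m\ge2$, and suppose that $\Spk\subseteq\Sc$ has at most $n(m-1)$ parameters. Then there is a $\Spk$--universal input for identification of length $nm+n+m-1$.
\end{theorem}

For $m\ge3$, $n\ge2$, and $d=n(m-1)$, we have $T^*=nm+n+m$. The set of Theorem~\ref{th:lower}(a) thus has universal inputs of length $T^*-1$, although a random input of that length fails almost surely.

\section{Universal Experiment Design With Noisy Data}\label{sec:noisy}

With noise, systems whose values of $\Gamma$ are merely close cannot be told apart either. For bounded prior knowledge, this is again the only obstruction.

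\begin{theorem}\label{th:noise}
Let $\varepsilon>0$ and $\rho\ge0$, and suppose that $\Spk$ is bounded. The following statements are equivalent:
\begin{enumerate}
\item[(a)] $\Spk$ enables universal experiment design for $\rho$--accuracy identification.
\item[(b)] $\rpk(\delta)\le\rho$ for some $\delta>0$.
\end{enumerate}
Suppose that they hold, that $\Spk\subseteq\Sigma^{(k)}$, and that the closure of $\Spk$ has at most $d$ parameters. Then, for almost every $u$ of length $T\ge T_k(d)$, the input $\alpha u$ is $\Spk$--universal for $\rho$--accuracy identification for all sufficiently large $\alpha$.
\end{theorem}

\begin{corollary}\label{cor:noise}
Let $\varepsilon>0$, and suppose that $\Spk\subseteq\Sigma^{(k)}$ is bounded.
\begin{enumerate}
\item[(a)] If $\Gamma$ is injective on the closure of $\Spk$, then $\Spk$ enables universal experiment design for every accuracy $\rho>0$.
\item[(b)] $\Spk$ enables universal experiment design for exact identification if and only if it is finite and $\Gamma$ is injective on it. In that case, length $k+1$ suffices.
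\end{enumerate}
\end{corollary}

The hypothesis in \cite[Thms.~22(b) and~30]{source} is that the closure of the bounded set $\Spk$ lies in $\Sc$. Both results are therefore special cases of Corollary~\ref{cor:noise}. The threshold $T^*$ also remains sharp.

\begin{proposition}\label{prop:noise}
Let $\varepsilon>0$, $\rho>0$, and $p<1$. There is a compact semialgebraic set $\Spk\subseteq\Sc$ of dimension at most $d$ such that, with probability at least $p$, no multiple of a standard Gaussian input of length $T^*-1$ is $\Spk$--universal for $\rho$--accuracy identification.
\end{proposition}

\begin{remark}
Boundedness cannot be dropped from Theorem~\ref{th:noise}. The set $\{(j,1)\mid j\in\mathbb N\}$ satisfies (b) with $\rho=0$. Given any input, put $x(T)=0$ and $x(t)=(x(t+1)-u(t))/j$. For large $j$ we have $\|x(t)\|\le\varepsilon$ for all $t$, so these data are consistent with both $(j,1)$ and $(j+1,1)$.
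\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Example 1: A large model with few unknown constants}

Let $n=m=100$, and let $\Spk\subseteq\Sc$ be a smooth image of a compact box in $\R^5$. Persistency of excitation of order $n+1$ needs $10200$ samples. With $k=n$, the conditions of \cite[Thms.~9 and~21]{source} cannot hold with fewer than $300$ samples, and they give no guarantee at that length. By Theorem~\ref{th:upper}, almost every input of length $111$ is universal. By Theorem~\ref{th:noise}, $111$ samples also give any accuracy $\rho>0$ at any noise level, once the input is scaled. By Corollary~\ref{cor:L}, $110$ samples do not suffice for all five-parameter sets.

\subsection{Example 2: Exact identification without controllability}

Let $n=m=1$ and $\Spk=\{(0,0),(0,1),(1,1)\}$. The conditions of \cite[Thms.~14 and~29]{source} fail for every input, as is seen by pairing the system $(0,0)$ with the difference $(1,1)-(0,1)$. The set is not contained in $\Sc$, so \cite[Thm.~30]{source} does not apply. However, $\Gamma$ takes the distinct values $[0\ 0]$, $[1\ 0]$, and $[1\ 1]$. By Corollary~\ref{cor:noise}, two samples suffice for exact identification at any noise level.

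\section{Conclusions}\label{sec:con}

We have characterized the prior knowledge that admits universal inputs, and found the exact length at which generic inputs become universal for all such $d$-parameter sets. The lower bounds are worst-case statements, so a particular set may admit shorter inputs. Three questions remain open: the exact value of $L(n,m,d)$ outside the ranges in Corollary~\ref{cor:L}, the sharpness of $T_k(d)$ for $k<n$, and the existence of universal inputs for unbounded prior knowledge with noise.

\section{Appendix}

\subsection{Proofs of Theorems~\ref{th:feas} and~\ref{th:upper}}

We begin with three lemmas.

\begin{lemma}\label{lem:filter}
Let $(A,B)\in\Sigma$, let $F,G$ be matrices with $n$ and $m$ columns and equally many rows, and let $\varphi=\sum_i\varphi_iz^i$ be monic of degree $k$ with $F\varphi(A)=0$. Then
\[
W(z)=\varphi(z)F(zI-A)^{-1}=\sum_{i=1}^k\varphi_i\sum_{l=0}^{i-1}z^lFA^{i-1-l}
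\]
and $N=WB+\varphi G$ are polynomial of degree at most $k$. Along any trajectory of \eqref{eq:sys}, the signal $y=Fx+Gu$ satisfies
\begin{equation}\label{eq:filter}
\varphi(\sigma)y=N(\sigma)u+W(\sigma)w\quad\text{on }[0,T-k-1].
\end{equation}
\end{lemma}
\begin{proof}
The double sum times $zI-A$ equals $\varphi(z)F-F\varphi(A)=\varphi(z)F$. For \eqref{eq:filter}, substitute $x(t+i)=A^ix(t)+\sum_{l<i}A^{i-1-l}(Bu+w)(t+l)$. The terms in $x(t)$ add up to $F\varphi(A)x(t)=0$.
\end{proof}

For $\theta=(A,B)$ and $\theta'=(A',B')$, we always write $(F,G)=\theta-\theta'$. If $\varphi(A)=0$, we denote the corresponding polynomial by
\[
N_{\theta,\theta',\varphi}=[F\ \ G]\,R_{\theta,\varphi},\qquad R_{\theta,\varphi}(z)=\varphi(z)\begin{bmatrix}(zI-A)^{-1}B\\ I\end{bmatrix}.
\]
By Lemma~\ref{lem:filter}, its coefficients are polynomial functions of $(\theta,\theta',\varphi)$.

\begin{lemma}\label{lem:markov}
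We have $N_{\theta,\theta',\varphi}=0$ if and only if $\Gamma(\theta)=\Gamma(\theta')$. Moreover, fix an input $u$, and let $x$ be the noise-free trajectory of $\theta$ with $x(0)=0$. Then
\[
\|x(t+1)-A'x(t)-B'u(t)\|\le C\|\Gamma(\theta)-\Gamma(\theta')\|,\qquad t\in[0,T-1],
\]
where $C$ depends only on $u$ and on a bound for $\|\theta\|$ and $\|\theta'\|$.
\end{lemma}
\begin{proof}
Expansion at infinity shows that $N_{\theta,\theta',\varphi}=0$ if and only if $G=0$ and $FA^lB=0$ for all $l\ge0$. By induction, these equalities imply $A^lB=A'^lB'$ for all $l$. Conversely,
\[
FA^lB=(A^{l+1}B-A'^{l+1}B')-A'(A^lB-A'^lB').
\]
Hence $\|G\|$ and $\|FA^lB\|$, $l\le n-1$, are bounded by a constant times $\|\Gamma(\theta)-\Gamma(\theta')\|$. The Cayley--Hamilton theorem extends this to each fixed $l\ge n$. Both claims follow, since the residual in the statement equals $Gu(t)+\sum_{l<t}FA^lBu(t-1-l)$.
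\end{proof}

For $\mathcal S\subseteq\Sigma^{(k)}$, let $\hat{\mathcal S}$ be the set of pairs $(\theta,\varphi)$ such that $\theta=(A,B)\in\mathcal S$ and $\varphi$ is a real monic polynomial of degree $k$ that annihilates $A$ and divides $(z\chi_A)^k$. Each $\theta$ has finitely many such $\varphi$, one of which is $z^{k-\deg\mu_A}\mu_A$. The conditions on $(A,\varphi)$ are polynomial equations, and the roots of $\varphi$ lie in $\spec A\cup\{0\}$. Hence $\hat{\mathcal S}$ is compact if $\mathcal S$ is. By $C^1$ cell decomposition \cite[Ch.~7]{dries}, a semialgebraic relation with finite fibers is a finite union of graphs of $C^1$ functions on $C^1$ submanifolds. These functions are locally Lipschitz. Hence $\hat{\mathcal S}$ has at most $d$ parameters if $\mathcal S$ does.

We call $u$ \emph{separating} for $\mathcal S$ if $N_{\theta,\theta',\varphi}\Hk_{k+1}(u)\ne0$ for all $(\theta,\varphi)\in\hat{\mathcal S}$ and $\theta'\in\mathcal S$ with $\Gamma(\theta)\ne\Gamma(\theta')$.

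\begin{lemma}\label{lem:sep}
If $\mathcal S\subseteq\Sigma^{(k)}$ has at most $d$ parameters, then almost every input of length $T\ge T_k(d)$ is separating for $\mathcal S$.
\end{lemma}
\begin{proof}
Every nonzero row of every $N_{\theta,\theta',\varphi}$ is a multiple of a member of each of the following subsets of $\PP_k\setminus\{0\}$:
\begin{itemize}
\item the set of these rows themselves, which has at most $2d$ parameters;
\item the set of nonzero rows $\zeta R_{\theta,\varphi}$ with $(\theta,\varphi)\in\hat{\mathcal S}$ and $\|\zeta\|=1$, which has at most $d+n+m-1$ parameters;
\item the unit sphere of $\PP_k$, which has at most $mk+m-1$ parameters.
\end{itemize}
Let $q$ be the smallest of the three counts and $\mathcal R$ the corresponding set, so that $T-k>q$. If $u$ is not separating, then Lemma~\ref{lem:markov} gives $P\in\mathcal R$ with $P\Hk_{k+1}(u)=0$.

Suppose that $P$ has degree $l$ and that the $i$th entry of $P_l$ is nonzero. These $T-k$ equations can then be solved recursively for $u_i(l),\dots,u_i(l+T-k-1)$. The solution is a smooth function of $P$ and the other $mT-(T-k)$ entries of $u$. There are finitely many pairs $(l,i)$. So the inputs that are not separating have at most $q+mT-(T-k)<mT$ parameters, and they form a set of measure zero.
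\end{proof}

\emph{Proof of Theorems~\ref{th:feas} and~\ref{th:upper}:} Let $u$ be universal and $\theta\in\Spk$. By Lemma~\ref{lem:markov}, the zero-state data of $\theta$ are consistent with every $\theta'$ satisfying $\Gamma(\theta')=\Gamma(\theta)$. Therefore $\rpk(0)\le\rho$.

Conversely, let $\rpk(0)\le\rho$ and let $u$ be separating for $\Spk$. If $\theta,\theta'\in\SD\cap\Spk$, then $Fx+Gu=0$ on $[0,T-1]$. By \eqref{eq:filter}, $N_{\theta,\theta',\varphi}\Hk_{k+1}(u)=0$, and so $\Gamma(\theta)=\Gamma(\theta')$. Thus $\rad(\SD\cap\Spk)\le\rpk(0)\le\rho$, and $u$ is universal. Lemma~\ref{lem:sep} now proves Theorem~\ref{th:upper}. With $k=n$ and $d=n(n+m)$, it applies to every set, which proves Theorem~\ref{th:feas}. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:lower}}

We say that $u$ \emph{confuses} two systems if they have a common noise-free trajectory with input $u$. We say that $u$ \emph{fails} on a set if it confuses two of its members at distance greater than $2\rho$. In that case, by linearity, no multiple of $u$ is universal for $\rho$--accuracy identification on this set or on any larger one, for any $\varepsilon\ge0$.

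For a monic $a=\sum_ia_iz^i$ of degree $n$ and rows $h_1,\dots,h_{n-1},c\in\R^{1\times m}$, let $\vartheta(h,a,c)$ be the system in observability canonical form
\[
x_i(t+1)=x_{i+1}(t)+h_iu(t),\quad i\in[1,n-1],\qquad
x_n(t+1)=-\sum_{i=0}^{n-1}a_ix_{i+1}(t)+cu(t).
\]
It depends affinely on $(h,a,c)$. Put
\[
a^{[l]}=\sum_{i=l}^na_iz^{i-l},\qquad b=\sum_{l=1}^{n-1}a^{[l]}h_l+c\in\PP_{n-1}.
\]
A tuple $\pi=(h,a,c,a',c')$ describes two systems $\vartheta(h,a,c)$ and $\vartheta(h,a',c')$ that differ only in the last row. With $b'$ defined from $(h,a',c')$, let
\[
\Psi(\pi)=a'b-ab'.
\]
For $g=\sum_lh_lz^{-l}$, both $b-ag$ and $b'-a'g$ are bounded at infinity. Hence $\Psi(\pi)\in\PP_n$.

\begin{lemma}\label{lem:pair}
Let $a$ and $a'$ be coprime.
\begin{enumerate}
\item[(a)] $\vartheta(h,a,c)$ is controllable if and only if no root of $a$ is a zero of $b$.
\item[(b)] The linear map $(h,c,c')\mapsto\Psi(\pi)$ is a bijection onto $\PP_n$.
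\item[(c)] If $u$ has length $T\ge n$ and $\Psi(\pi)\Hk_{n+1}(u)=0$, then $u$ confuses the two systems.
\item[(d)] Suppose that $aa'$ has $2n$ distinct real roots, none of which is a zero of $N=\Psi(\pi)$. Then the derivative of $\Psi$ with respect to $(a,c)$ is a bijection onto the $(n+m)$-dimensional space
\[
V(a')=\{P\in\PP_n\mid P(\mu)\in\R N(\mu)\text{ for all roots $\mu$ of }a'\}.
\]
Likewise, the derivative with respect to $(a',c')$ is a bijection onto $V(a)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The left eigenspace for a root $\lambda$ of $a$ is spanned by $[a^{[1]}(\lambda)\ \cdots\ a^{[n]}(\lambda)]$. The product of this row with the input matrix is $b(\lambda)$. Apply the Hautus test.

(b) If $a'b=ab'$, then $a$ divides the entries of $b$, so $b=b'=0$. The polynomials $a^{[l]}$ have distinct degrees $n-l\ge1$, so $h$, $c$, and $c'$ vanish. Both spaces have dimension $m(n+1)$.

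(c) Extend $u$ by zeros, and consider the linear maps
\[
\R^{T+n}\to\R^{2T},\ \ y\mapsto(a(\sigma)y,a'(\sigma)y),\qquad
\R^{2T}\to\R^{T-n},\ \ (f,f')\mapsto a'(\sigma)f-a(\sigma)f'.
\]
The first is injective, because by coprimeness the polynomials $z^ta$ and $z^ta'$, $t\in[0,T-1]$, span all polynomials of degree less than $T+n$. The second is surjective, and the composition is zero. By counting dimensions, the image of the first is the kernel of the second. By hypothesis, this kernel contains $(b(\sigma)u,b'(\sigma)u)$. So there is $y$ with $a(\sigma)y=b(\sigma)u$ and $a'(\sigma)y=b'(\sigma)u$ on $[0,T-1]$. Put $x_1=y$ and $x_{i+1}=\sigma x_i-h_iu$ for $i\in[1,n-1]$. The first $n-1$ state equations hold by construction. The two equations for $y$ are the last state equations of the two systems.

(d) A variation $(\dot a,\dot c)$, with $\deg\dot a<n$, gives $\dot N=a'\dot b-\dot ab'$. At a root $\mu$ of $a'$ we have $N(\mu)=-a(\mu)b'(\mu)$, and hence $\dot N(\mu)=\dot a(\mu)N(\mu)/a(\mu)$. Thus $\dot N\in V(a')$. If $\dot N=0$, then $\dot a$ has $n$ roots, so $\dot a=0$ and then $\dot c=0$. Finally, interpolation gives $\dim V(a')=m(n+1)-n(m-1)=n+m$.
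\end{proof}

Call $(a,a')$ \emph{admissible} if $aa'$ has $2n$ distinct real roots and $|a(0)-a'(0)|>2\rho$. For such a pair and $N\in\PP_n$, let $\pi_N$ be the tuple with $\Psi(\pi_N)=N$ given by Lemma~\ref{lem:pair}(b). Let $J_N$ be the derivative of $\Psi$ at $\pi_N$. A \emph{frame} is a product $U\times S\times S'$ of subspaces of variations of $h$, of $(a,c)$, and of $(a',c')$, such that
\[
\dim U+\dim S\le d\quad\text{and}\quad\dim U+\dim S'\le d.
\]

\begin{lemma}\label{lem:local}
Let $(a,a')$ be admissible, and suppose that no root of $aa'$ is a zero of $N\in\PP_n$. Let $H_0\in\R^{m(n+1)\times r}$ satisfy $NH_0=0$, and suppose that $\dot\pi\mapsto(J_N\dot\pi)H_0$ maps some frame bijectively onto $\R^{1\times r}$. Then there are a neighborhood $\mathcal O$ of $H_0$ and a union $\mathcal X\subseteq\Sc$ of two compact polytopes of dimension at most $d$ with the following property. Every input of length $n+r$ with $\im\Hk_{n+1}(u)\subseteq\im H$ for some $H\in\mathcal O$ fails on $\mathcal X$.
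\end{lemma}
\begin{proof}
By the implicit function theorem, for $H$ near $H_0$ the equation $\Psi(\pi)H=0$ has a solution $\pi\in\pi_N+(U\times S\times S')$ that tends to $\pi_N$ as $H\to H_0$. The first system of $\pi$ lies in a fixed affine space parametrized by $U\times S$. The second lies in one parametrized by $U\times S'$. Let $\mathcal X$ be the union of small boxes in these spaces around the two systems of $\pi_N$. These two systems are controllable by Lemma~\ref{lem:pair}(a). Controllability, coprimeness, and $|a(0)-a'(0)|>2\rho$ are open conditions, so Lemma~\ref{lem:pair}(c) gives the claim.
\end{proof}

We also need inputs with a prescribed Hankel kernel. For distinct reals $\mu_1,\dots,\mu_r$ and $v_i\in\R^m$, the input $u(t)=\sum_i\mu_i^tv_i$ of length $n+r$ satisfies
\begin{equation}\label{eq:exp}
P\Hk_{n+1}(u)=[P(\mu_1)v_1\ \cdots\ P(\mu_r)v_r]\,M,\qquad P\in\PP_n,
\end{equation}
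where $M$ is an invertible Vandermonde matrix.

\begin{lemma}\label{lem:exp}
Let $\bar N\in\PP_n$ have no zeros, let $Q\subseteq\PP_n$ be a subspace, and let $q$ be the codimension of $Q\cap\R[z]\bar N$ in $Q$. There are distinct reals $\mu_1,\dots,\mu_q$, outside any given finite set, and vectors $v_i$ with $\bar N(\mu_i)v_i=0$, such that the functionals $P\mapsto P(\mu_i)v_i$ have common kernel $Q\cap\R[z]\bar N$ in $Q$.
\end{lemma}
\begin{proof}
If $P(\mu)\in\R\bar N(\mu)$ for infinitely many $\mu$, then $P=f\bar N$ with $f$ rational, and $f$ is a polynomial because $\bar N$ has no zeros. So if the common kernel obtained so far contains some $P\notin\R[z]\bar N$, we can choose a new $\mu$ and a vector $v$ with $\bar N(\mu)v=0$ and $P(\mu)v\ne0$. This lowers the dimension of the kernel by one. Repeat $q$ times.
\end{proof}

\emph{Proof of Theorem~\ref{th:lower}(b) for $r=\min\{2d,n\}$:} It suffices to treat $m=1$, since zero columns can be appended to $B$. Let $H_0\in\R^{(n+1)\times r}$ have orthonormal columns. Choose $N\ne0$ with $NH_0=0$, and an admissible pair whose roots avoid those of $N$. For $m=1$ we have $V(a)=V(a')=\PP_n$, and $P\mapsto PH_0$ is onto. By Lemma~\ref{lem:pair}(d), we can choose $\lceil r/2\rceil\le d$ variations of $(a,c)$ and $\lfloor r/2\rfloor$ variations of $(a',c')$ that are mapped to a basis of $\R^{1\times r}$. So Lemma~\ref{lem:local} applies with $U=0$.

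The matrices with orthonormal columns form a compact set, so finitely many neighborhoods $\mathcal O$ cover it. For every $u$ of length $n+r$, the image of $\Hk_{n+1}(u)$ lies in the image of such a matrix. Hence every such input fails on the finite union of the corresponding sets $\mathcal X$. \hfill$\blacksquare$

\emph{Proof of Theorem~\ref{th:lower}(b) for $r=\min\{2d,d+m,mn+m-1\}$:} Put $s=\min\{d,m\}$, so that $r=\min\{d+s,mn+m-1\}$, and put $e=r+1-2s$. Checking the cases $s=m$ and $s=d<m$ gives $0\le e\le mn-s$. Let $\Lambda\subseteq\PP_n$ be the coordinate subspace of dimension $r+1$ whose free coordinates are the first $s$ entries of $P_0$, the first $s$ entries of $P_n$, and $e$ further entries of $P_0,\dots,P_{n-1}$. Call these last $e$ coordinates \emph{shared}. Let $\Lambda_1$ consist of the nonzero $P\in\Lambda$ whose shared coordinates all vanish or have maximum norm one.

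Fix $n+2$ real numbers $\tau$ at mutual distance greater than $2\rho$, and define
\[
\theta_\tau(P)=\vartheta(h,z^n-\tau,c),\qquad h_l=-P_{n-l},\quad c=-P_0-\tau P_n.
\]
For fixed $\tau$, this system is determined by the shared coordinates and the first $s$ entries of $c$. So $\theta_\tau(\Lambda_1)$ is semialgebraic of dimension at most $\max\{e-1,0\}+s=\max\{r-s,s\}\le d$. Let $\Spk=\Sc\cap\bigcup_\tau\theta_\tau(\Lambda_1)$.

Let $u$ have length $n+r$. Since $\Hk_{n+1}(u)$ has $r$ columns, there is $P\in\Lambda_1$ with $P\Hk_{n+1}(u)=0$. For $\theta_\tau(P)$ we have $b=-P+(z^n-\tau)P_n$. The row $P$ has at most $n$ zeros, and the polynomials $z^n-\tau$ are pairwise coprime. By Lemma~\ref{lem:pair}(a), at least two of the systems, $\theta_\tau(P)$ and $\theta_{\tau'}(P)$, are controllable. For this pair, $\Psi=(\tau'-\tau)P$. By Lemma~\ref{lem:pair}(c), $u$ fails on $\Spk$. \hfill$\blacksquare$

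\emph{Proof of Theorem~\ref{th:lower}(a):} Put $s=n+m-1$ and
\[
r=T^*-1-n=\min\{2d,\ d+s,\ mn+m-1\}.
\]
If $m=1$, then $r=\min\{2d,n\}$, and the first construction above proves the claim. Let $m\ge2$ and fix an admissible pair $(a,a')$. We verify the hypotheses of Lemma~\ref{lem:local} first for one input and then for almost all.

\emph{Step 1: a base point.} Let
\[
\bar N=\begin{cases}(1,z^n,z,0,\dots,0)&\text{if $m\ge3$ and $n\ge2$},\\ (1,z^n,0,\dots,0)&\text{if $m=2$ or $n=1$},\end{cases}
\]
and form $V(a)$ and $V(a')$ for $N=\bar N$. Both contain $\bar N$. Let $P=(p_1,\dots,p_m)$ lie in their intersection, and let $\bar n_i$ be the $i$th entry of $\bar N$. Then $aa'$ divides $p_i-\bar n_ip_1$ for all $i$. As $\deg(aa')=2n$, we get $p_2-z^np_1=\gamma aa'$ for a constant $\gamma$, and $p_i=\bar n_ip_1$ for $i\ge3$. If $\gamma=0$, then $p_1$ is constant and $P\in\R\bar N$. So the intersection has dimension at most two. In the first case, $p_3=zp_1$ forces $\deg p_1<n$ and hence $\gamma=0$, so the intersection is $\R\bar N$.

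Now pass to $\PP_n/\R\bar N$, which has dimension $mn+m-1$. The images of $V(a)$ and $V(a')$ have dimension $s$. Let $\omega$ be the dimension of their sum. In the first case, $\omega=2s$. In the second case, $\omega\ge2s-1=mn+m-1$, so the sum is the whole quotient. In both cases, the sum has a basis with $\lceil\omega/2\rceil$ vectors from one image and $\lfloor\omega/2\rfloor$ from the other.

\emph{Step 2: a frame.} If $r\le\omega$, select $\lceil r/2\rceil\le d$ and $\lfloor r/2\rfloor$ of these two groups of basis vectors. By Lemma~\ref{lem:pair}(d), they come from subspaces $S$ and $S'$ of variations of $(a,c)$ and $(a',c')$. Take $U=0$.

If $r>\omega$, then $\omega=2s$. Use all $2s$ basis vectors, so that $\dim S=\dim S'=s$. By Lemma~\ref{lem:pair}(b), the images of the variations of $h$ span $\PP_n$ together with $V(a)+V(a')$. We can therefore add $r-2s$ such variations and keep the images independent in the quotient. They span $U$, and $\dim U+s=r-s\le d$.

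In either case, $J_{\bar N}$ maps a frame bijectively onto a subspace $Q\subseteq\PP_n$ with $\dim Q=r$ and $Q\cap\R\bar N=0$.

\emph{Step 3: one input.} Since $\bar N$ has degree $n$, we have $Q\cap\R[z]\bar N=0$. Lemma~\ref{lem:exp} and \eqref{eq:exp} give an input $\bar u$ of length $n+r$ such that $\bar N\Hk_{n+1}(\bar u)=0$ and $P\mapsto P\Hk_{n+1}(\bar u)$ is a bijection from $Q$ onto $\R^{1\times r}$.

\emph{Step 4: almost every input.} The map $P\mapsto P\Hk_{n+1}(u)$ is bijective on $Q$ for all $u$ outside a proper algebraic set. For such $u$, there is a unique $N_u\in\bar N+Q$ with $N_u\Hk_{n+1}(u)=0$. It is a rational function of $u$, and $N_{\bar u}=\bar N$. Consider the values of the first entry of $N_u$ at the roots of $aa'$, and the determinant of $\dot\pi\mapsto(J_{N_u}\dot\pi)\Hk_{n+1}(u)$ on the frame of Step~2. These are rational functions of $u$ that are nonzero at $\bar u$. Hence they are defined and nonzero on an open set $\Omega$ of full measure.

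By Lemma~\ref{lem:local}, every $u\in\Omega$ has a neighborhood all of whose members fail on one set $\mathcal X_u$. Countably many of these neighborhoods cover $\Omega$. The union of the corresponding sets $\mathcal X_u$ is the required $\Spk$. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{th:exc}}

Let $d=n(m-1)$ and $r=mn+m-1$. Cover $\Spk$ by countably many Lipschitz images of subsets of $\R^d$, and extend each parametrization $\beta\mapsto(A(\beta),B(\beta))$ to a Lipschitz map on $\R^d$. The map
\[
\R^d\times\R^{1\times n}\to\PP_{n-1},\qquad(\beta,\xi)\mapsto\xi\adj(zI-A(\beta))B(\beta)
\]
is locally Lipschitz between spaces of the same dimension $mn$. By the area formula \cite[Sec.~3.3]{evans}, almost every point has at most countably many preimages. Since $m\ge2$, almost every element of $\PP_{n-1}$ has degree $n-1$ and no zeros. So we can fix $\bar N$ of degree $n-1$ without zeros such that
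\[
\Theta=\{(A,B)\in\Spk\mid\bar N=\xi\adj(zI-A)B\text{ for some }\xi\}
\]
is countable. Choose $\lambda\in\R$ such that $N=(z-\lambda)\bar N$ is not proportional to a nonzero row of any $N_{\theta,\theta',\chi_A}$ with $\theta=(A,B)$ and $\theta'$ in $\Theta$. This excludes only countably many $\lambda$.

Lemma~\ref{lem:exp} with $Q=\PP_n$ gives $r-1$ functionals, at points other than $\lambda$, whose common kernel is spanned by $\bar N$ and $z\bar N$. Add the functional $P\mapsto P(\lambda)v$, where $\bar N(\lambda)v\ne0$. By \eqref{eq:exp}, we obtain an input $u$ of length $n+r$ such that the left kernel of $\Hk_{n+1}(u)$ is $\R N$.

Suppose that $u$ confuses distinct $\theta,\theta'\in\Spk$, with $\theta=(A,B)$. By \eqref{eq:filter}, every row of $N_{\theta,\theta',\chi_A}$ lies in $\R N$. Some row is nonzero, by Lemma~\ref{lem:markov} and the injectivity of $\Gamma$ on $\Sc$. So a multiple $(\xi,\eta)$ of a row of $\theta-\theta'$ satisfies
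\begin{equation}\label{eq:tf}
\eta+\xi(zI-A)^{-1}B=(z-\lambda)\bar N(z)/\chi_A(z),
\end{equation}
and $\xi x+\eta u=0$ along the common trajectory.

Assume first that $\chi_A=(z-\lambda)\psi$ for a polynomial $\psi$. Then $\psi(z)\xi(zI-A)^{-1}B$ is polynomial, so its strictly proper part $\xi\psi(A)(zI-A)^{-1}B$ vanishes. Controllability gives $\xi\psi(A)=0$. Lemma~\ref{lem:filter} with $\varphi=\psi$ then yields $\bar N\Hk_{n+1}(u)=0$, which is impossible because $\bar N\notin\R N$.

Hence $\lambda\notin\spec A$, and \eqref{eq:tf} vanishes at $z=\lambda$. Subtract this value and use the resolvent identity to get
\[
\bar N=-\xi(\lambda I-A)^{-1}\adj(zI-A)B.
\]
Thus $\theta\in\Theta$, and $\theta'\in\Theta$ by symmetry. This contradicts the choice of $\lambda$. Therefore $u$ is universal. \hfill$\blacksquare$

\subsection{Proofs of Theorem~\ref{th:noise}, Corollary~\ref{cor:noise}, and Proposition~\ref{prop:noise}}

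\emph{Proof of Theorem~\ref{th:noise}:} Let $u$ be universal. Since $\Spk$ is bounded, Lemma~\ref{lem:markov} holds with one constant $C>0$ on $\Spk$. Put $\delta=\varepsilon/C$. For each $\theta\in\Spk$, the noise-free zero-state data of $\theta$ are consistent with all $\theta'\in\Spk$ that satisfy $\|\Gamma(\theta')-\Gamma(\theta)\|\le\delta$. Hence $\rpk(\delta)\le\rho$, and (a) implies (b).

Now assume (b). Let $\mathcal S\subseteq\Sigma^{(k)}$ be the closure of $\Spk$, and let $u$ be separating for $\mathcal S$. The set
\[
\mathcal K=\{(\theta,\varphi,\theta')\in\hat{\mathcal S}\times\mathcal S\mid\|\Gamma(\theta)-\Gamma(\theta')\|\ge\delta\}
\]
is compact. So there is $\nu>0$ with $\|N_{\theta,\theta',\varphi}\Hk_{k+1}(u)\|\ge\nu$ on $\mathcal K$.

Let $\theta\in\Spk$ generate data $\mathcal D$ with input $\alpha u$, let $\theta'\in\SD\cap\Spk$, and choose $\varphi$ with $(\theta,\varphi)\in\hat{\mathcal S}$. The signal $y=Fx+\alpha Gu$ is the difference of two admissible noise signals, so $\|y(t)\|\le2\varepsilon$. The coefficients of $\varphi$ and $W$ are bounded on $\hat{\mathcal S}\times\mathcal S$. Thus \eqref{eq:filter} gives
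\[
\alpha\|N_{\theta,\theta',\varphi}\Hk_{k+1}(u)\|\le\kappa\varepsilon,
\]
where $\kappa$ depends only on $\mathcal S$, $k$, and $T$. In particular, it does not depend on the initial state. For $\alpha>\kappa\varepsilon/\nu$, it follows that $\|\Gamma(\theta)-\Gamma(\theta')\|<\delta$. Therefore $\rad(\SD\cap\Spk)\le\rpk(\delta)\le\rho$. Lemma~\ref{lem:sep} gives the last assertion of the theorem. Taking $k=n$ and $d=n(n+m)$ gives (a). \hfill$\blacksquare$

\emph{Proof of Corollary~\ref{cor:noise}:} (a) The inverse of $\Gamma$ on the compact closure is uniformly continuous, so $\rpk(\delta)\to0$ as $\delta\to0$. (b) We have $\rpk(\delta)=0$ if and only if the values of $\Gamma$ at distinct members of $\Spk$ are more than $\delta$ apart. For a bounded set, this holds for some $\delta>0$ exactly when the set is finite and $\Gamma$ is injective on it. Finally, $T_k(0)=k+1$. \hfill$\blacksquare$

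\emph{Proof of Proposition~\ref{prop:noise}:} In the proof of Theorem~\ref{th:lower}(a), finitely many of the neighborhoods already cover a set of Gaussian measure at least $p$. Take the union of the corresponding sets $\mathcal X_u$. For $m=1$, take the finite union constructed for $r=\min\{2d,n\}$. An input that fails on this set has no universal multiple. \hfill$\blacksquare$

\end{document}
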